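\documentclass{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Algebraic independence of sparse series]{Algebraic independence of non-lacunary\\ sparse infinite series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the algebraic independence of the values of any number of sparse power series, which need not be lacunary or satisfy a functional equation. It comes with a measure of algebraic independence, and it applies to all logarithmico-exponential exponents of superpolynomial and subexponential growth. For instance, if $q$ is a Pisot or Salem number and
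\[
f(z)=\sum_{n=3}^{\infty}z^{\lfloor n^{\log\log n}\rfloor},
\]
then the numbers $f^{(j)}(q^{-h})$ with $j\ge0$ and $h\ge1$ are algebraically independent.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A theorem of Erd\H{o}s and Straus \cite{ES,Er} states that $\sum_k t^{-n_k}$ is transcendental for every integer $t\ge2$ as soon as the integers $n_1<n_2<\cdots$ satisfy $\limsup\log n_k/\log k=\infty$. Erd\H{o}s's argument compares the supports of the powers of the series, and it was found again by Bailey, Borwein, Crandall and Pomerance \cite{BBCP}. The theorem remains true when $t$ is replaced by a Pisot or Salem number, that is, by a real algebraic integer $q>1$ whose other conjugates lie in the closed unit disc. This is due to Kaneko \cite{K15}, and Kaneko, Suzuki and Tachiya \cite{KST} recently obtained refinements with unbounded coefficients.

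Much less is known about the algebraic independence of such numbers when $n_{k+1}/n_k\to1$. Kaneko \cite{K12,K19} gave criteria for series with different rates of growth, and in \cite{K17} he treated two series with a common support. Kaneko, Oshima and Tsurumaki combined the two situations in a criterion for three series with positive coefficients. The following is their model application.

\begin{pretheorem}[\cite{KOT}]\label{thm:A}
Let $q$ be a Pisot or Salem number and $\nu>0$. Then the three numbers
\[
\sum_{n=3}^{\infty}\frac{\lfloor n^{\nu}\rfloor}{q^{\lfloor n^{\log\log n}\rfloor}},\qquad
\sum_{n=3}^{\infty}\frac{1}{q^{\lfloor n^{\log\log n}\rfloor}},\qquad
\sum_{n=1}^{\infty}\frac{1}{q^{\lfloor n^{\log n}\rfloor}}
\]
are algebraically independent.
\end{pretheorem}

We shall prove a criterion which allows any number of supports, whose rates of growth may be equal or different, and any number of series on each support. No positivity is required, and the point may be any algebraic number other than zero or a root of unity.

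We first fix the notation. Let $K$ be a number field with ring of integers $\OK$. For a number, a vector or a polynomial over $K$, we write $\|\cdot\|$ for the largest modulus of a conjugate of one of its coefficients. Let $\cA_1,\dots,\cA_s$ be infinite sets of positive integers. For $1\le i\le s$ and $n\in\cA_i$, let $\bm a_i(n)\in\OK^{r_i}$ be a vector satisfying
\begin{equation}\label{eq:growth}
\|\bm a_i(n)\|\le\exp(O(n^{\theta}))
\end{equation}
with a fixed $\theta\in(0,1)$. We consider the $r=r_1+\dots+r_s$ power series given by
\[
\bm f=(\bm f_1,\dots,\bm f_s),\qquad \bm f_i(z)\coloneqq\sum_{n\in\cA_i}\bm a_i(n)z^n .
\]
Let $\bm X=(\bm X_1,\dots,\bm X_s)$ be $r$ variables, split into blocks in the same way. Put
\begin{align*}
A_i(x)&\coloneqq\#(\cA_i\cap[1,x]),\\
S_i(x;\beta,\gamma)&\coloneqq\min_{L}\#\{n\in\cA_i\cap[x^{\beta},x^{\gamma}]\mid \bm a_i(n)\notin L\},
\end{align*}
where $L$ runs over the proper linear subspaces of $K^{r_i}$. Finally, let $R_{ij}(x;\eps)$ be the maximum over $c\in\mathbb R$ of the number of pairs $(n,n')\in\cA_i\times\cA_j$ such that
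\[
\sqrt x\le n,n'\le x,\qquad (i,n)\ne(j,n'),\qquad |n-n'-c|\le\min(n,n')^{1-\eps}.
\]
Thus $S_i$ measures the linear independence of the series in the $i$th block, and $R_{ij}$ measures how often a single difference can occur approximately.

Let $\alpha\in K^{\times}$ be a number which is not a root of unity. The set $\cV$ of places $v$ of $K$ with $|\alpha|_v<1$ is finite and non-empty, and $\bm f(\alpha)$ converges in $K_v^r$ for every $v\in\cV$. Here $|\cdot|_v$ extends one of the usual absolute values of $\mathbb Q$. Our basic criterion reads as follows.

\begin{theorem}\label{thm:criterion}
Suppose that the following conditions hold for $1\le i,j\le s$.
\begin{enumerate}
\item\label{c:limit} The limit of $\log A_i(x)/\log A_j(x)$ as $x\to\infty$ exists in $[0,\infty]$.
\item\label{c:gap} For every $\eps>0$, each large $n\in\cA_i$ differs from all other elements of $\cA_i$ by more than $n^{1-\eps}$.
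\item\label{c:span} For every $\eta>0$ there is $\beta_0<1$ such that, for any fixed $\beta,\gamma$ with $\beta_0\le\beta<\gamma\le1$, we have $S_i(x;\beta,\gamma)\ge A_i(x)^{1-\eta}$ for large $x$.
\item\label{c:diff} If the limit in \ref{c:limit} is finite and positive, then there is $\delta>0$ such that, for any fixed $\eps>0$, we have $R_{ij}(x;\eps)\le A_i(x)^{1-\delta}$ for large $x$.
\end{enumerate}
Let $D\ge1$ and $\eps>0$. Then, for all large $H$, every non-zero $P\in\OK[\bm X]$ with $\deg P\le D$ and $\|P\|\le H$ satisfies
\begin{equation}\label{eq:measure}
\max_{v\in\cV}|P(\bm f(\alpha))|_v\ge\exp\bigl(-(\log H)^{1+\eps}\bigr).
\end{equation}
In particular, there is a place $v\in\cV$ at which the $r$ coordinates of $\bm f(\alpha)$ are algebraically independent.
\end{theorem}

If $q$ is a Pisot or Salem number, $K=\mathbb Q(q)$ and $\alpha=1/q$, then $\cV$ consists of the given real place alone. Hence the $r$ real numbers $\bm f(1/q)$ are algebraically independent. By Dirichlet's principle, the exponent $1+\eps$ in \eqref{eq:measure} cannot then be replaced by a number less than $1$.

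The conditions of Theorem~\ref{thm:criterion} can be checked once and for all when the exponents are given by an explicit formula.

\begin{definition}
We call a function \emph{definable} if it is definable with parameters in the real exponential field. Every function built from $x$ and real constants by the field operations, $\exp$ and $\log$ is of this kind. A definable function $w$ is \emph{admissible} if, for some $B>0$,
\[
\frac{\log w(x)}{\log x}\to\infty\quad\text{and}\quad\log w(x)=O(x^B)\quad\text{as $x\to\infty$}.
\]
A function is \emph{negligible} if it is $O(x^{-A})$ for every $A>0$. We say that $w$ is \emph{related} to $\widetilde w$ if $w(x)/\widetilde w(Q(x))-1$ is negligible for some $Q\in\mathbb R[x]$ with $Q(x)\to\infty$.
\end{definition}

\begin{definition}
A sequence $(\bm b(k))_{k\ge1}$ in $K^r$ is \emph{non-degenerate} if, for any fixed $c,\eta>0$ and all large $X$, every proper subspace $L$ of $K^r$ satisfies $\bm b(k)\notin L$ for at least $X^{1-\eta}$ integers $k\in[X,(1+c)X]$.
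\end{definition}

\begin{theorem}\label{thm:hardy}
Let $w_1,\dots,w_s$ be admissible functions such that $w_i$ is not related to $w_j$ for $i\ne j$. For each $i$, let $(e_i(k))_{k\ge1}$ be a sequence of positive integers and $(\bm b_i(k))_{k\ge1}$ be a non-degenerate sequence in $\OK^{r_i}$ such that
\[
e_i(k)=w_i(k)+O(1)\quad\text{and}\quad\|\bm b_i(k)\|\le\exp\bigl(O(w_i(k)^{\theta})\bigr)\quad\text{as $k\to\infty$},
\]
where $0<\theta<1$. Then the conclusions of Theorem~\ref{thm:criterion} hold for $\bm f_i(z)=\sum_{k\ge1}\bm b_i(k)z^{e_i(k)}$.
\end{theorem}

Some hypothesis on the pairs $w_i,w_j$ is needed, since the series with exponents $w(k)$ is essentially the sum of those with exponents $w(2k)$ and $w(2k+1)$. In the next three corollaries, $q$ is a Pisot or Salem number, and $n$ runs over the integers beyond some point where the exponents are defined and positive.

\begin{corollary}\label{cor:derivatives}
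Let $w$ be admissible with $\log w(x)=o(x)$, and put $f(z)=\sum_n z^{\lfloor w(n)\rfloor}$. Then the numbers $f^{(j)}(q^{-h})$, where $j\ge0$ and $h\ge1$ are integers, are algebraically independent.
\end{corollary}

The three numbers of Theorem~\ref{thm:A} belong to the following family, up to elements of $\mathbb Q(q)$.

\begin{corollary}\label{cor:continuum}
The numbers
\[
\sum_{n}\frac{\lfloor n^{\nu}\rfloor}{q^{\lfloor u\,n^{\log\log n}\rfloor}}
\quad\text{and}\quad
\sum_{n}\frac{\lfloor n^{\nu}\rfloor}{q^{\lfloor u\exp((\log n)^{y})\rfloor}},
\]
where $\nu\ge0$, $u>0$ and $y>1$ run over real numbers, together form an algebraically independent family.
\end{corollary}

\begin{corollary}\label{cor:divisor}
Let $w$ be admissible and $d(n)$ be the number of divisors of $n$. Then the numbers $\sum_n d(n)^k/q^{\lfloor w(n)\rfloor}$ for $k=0,1,2,\dots$ are algebraically independent.
\end{corollary}

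The proofs also show that, if $1/q$ is replaced by any $\alpha$ as above, then each of these three families is algebraically independent at some place $v\in\cV$.

\begin{example}
Let $f(z)=\sum_{n\ge1}z^{\lfloor n^{\log n}\rfloor}$. The values $f(\alpha),f'(\alpha),f''(\alpha),\dots$ are algebraically independent in $\mathbb C$ for $\alpha=1/2$, for $\alpha=-1/2$ and for $\alpha=1/(1+i)$. They are algebraically independent in $\mathbb Q_p$ when $\alpha=p$ is a prime. For $\alpha=2/3$, they are algebraically independent in at least one of $\mathbb R$ and $\mathbb Q_2$.
\end{example}

For exponents of polynomial growth, the method excludes relations of bounded degree. It was shown in \cite[Example~2]{KST} that each single number in the next theorem is transcendental or has degree at least $\ell$ over $\mathbb Q(q)$.

\begin{theorem}\label{thm:powers}
Let $q$ be a Pisot or Salem number, and let $D$ and $\ell$ be positive integers with $\ell\ge180D^2$. Then the numbers $\sum_{n\ge1}n^j/q^{n^{\ell}}$ for $j=0,1,2,\dots$ satisfy no non-trivial polynomial relation of degree at most $D$ over $\mathbb Q(q)$.
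\end{theorem}

Two well-known problems are not settled here. We do not prove the transcendence of $\sum_n2^{-n^{\ell}}$. Also, when $\#\cV>1$, we cannot prescribe the place $v$; for lacunary series, transcendence at a prescribed place is a theorem of Corvaja and Zannier \cite{CZ}.

Our proofs show that $P(\bm f(z))$ always has a non-zero term surrounded by long runs of zero terms. The passage from such a term to an arithmetic statement is classical (see Erd\H{o}s \cite{Er} and Knight \cite{Kn}), and its formulation over a set of places follows Bombieri's notion of a global relation \cite{Bo}. The new point is how the term is found. We add exponents taken at well separated scales, and we show that the other terms of $P(\bm f(z))$ are too few to come close to all of these sums.

Section~\ref{sec:criterion} contains this argument and the proof of Theorem~\ref{thm:criterion}. Theorem~\ref{thm:hardy} is deduced in Section~\ref{sec:hardy}, and the corollaries in Section~\ref{sec:cor}. Theorem~\ref{thm:powers} is proved in Section~\ref{sec:powers}.

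\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

We say that a power series $\sum_mc(m)z^m$ has a \emph{$G$-isolated term} at $m_0$ if $c(m_0)\ne0$ and $c(m)=0$ whenever $0<|m-m_0|\le G$. The first lemma removes the densest supports from a polynomial. Its parameters are kept explicit for use in Section~\ref{sec:powers}.

\begin{lemma}\label{lem:step}
Suppose that the limits $\omega_i=\lim_{x\to\infty}\log A_i(x)/\log A_1(x)$ exist and lie in $[0,1]$. Put $I=\{i\mid\omega_i>0\}$ and $\omega=\min_{i\in I}\omega_i$. Let $D\ge1$ be an integer, and let $\kappa,\delta,\eta\in(0,1)$ satisfy
\[
(4D+1)\kappa\le\tfrac12\quad\text{and}\quad D\eta<\delta\omega .
\]
Assume that, for $i,j\in I$ and large $x$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{s:gap} each large $n\in\cA_i$ differs from all other elements of $\cA_i$ by more than $n^{1-\kappa/2}$;
\item\label{s:span} $S_i(x;1-(m+1)\kappa,1-m\kappa)\ge A_i(x)^{1-\eta}$ for the integers $1\le m<4D$;
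\item\label{s:diff} $R_{ij}(x;\kappa)\le A_i(x)^{1-\delta}$.
\end{enumerate}
Then the following holds for all large $N$. For every non-zero $P\in K[\bm X]$ with $\deg P\le D$, there are an integer $n^*\in[0,N/2]$ and a non-zero $P^*\in K[\bm X_i\mid i\notin I]$ with $\deg P^*\le D$ such that
\[
P(\bm f(z))-z^{n^*}P^*(\bm f(z))
\]
has no term $z^m$ with $|m-n^*|\le N^{1-(4D+1)\kappa}$.
\end{lemma}

\begin{proof}
Give the weight $\omega_i$ to each variable of the block $\bm X_i$, and let $\Omega\le D$ be the largest weight of a monomial of $P$. If $\Omega=0$, we take $n^*=0$ and $P^*=P$. Assume $\Omega>0$, and choose a monomial of $P$ of weight $\Omega$. Let $i_1,\dots,i_t\in I$ be the blocks of its variables of positive weight, listed with multiplicity. Then $1\le t\le D$ and $\omega_{i_1}+\dots+\omega_{i_t}=\Omega$. There are only finitely many such lists, so all the estimates below are uniform in $P$.

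Put $M=A_1(N)$ and $y_m=N^{1-m\kappa}$, so that $A_i(N)=M^{\omega_i+o(1)}$ as $N\to\infty$. By a \emph{chain} we mean a tuple $\bm n=(n_1,\dots,n_t)$ with
\[
n_h\in\cA_{i_h}\cap[y_{4h-2},y_{4h-3}]\quad\text{for $1\le h\le t$},
\]
and we write $|\bm n|=n_1+\dots+n_t$. By \ref{s:gap}, two different possible values $n_h,n_h'$ of the $h$th entry satisfy
\begin{equation}\label{eq:sep}
|n_h-n_h'|>y_{4h-2}^{1-\kappa/2}\ge N^{\kappa/2}y_{4h-1}.
\end{equation}

By a \emph{label} we mean a pair $\lambda=(i,n)$ with $i\in I$ and $n\in\cA_i$. Its weight is $\omega_i$ and its position is $|\lambda|=n$. The weight and the position of a finite multiset of labels are defined by addition. Let $\partial_\lambda$ be the derivative with respect to $\bm X_i$ in the direction $\bm a_i(n)$. For a chain $\bm n$, put
\[
P_{\bm n}\coloneqq\partial_{(i_1,n_1)}\cdots\partial_{(i_t,n_t)}P .
\]
Since $\partial_\lambda$ lowers weights by the weight of $\lambda$, the polynomial $P_{\bm n}$ involves only the blocks $\bm X_i$ with $i\notin I$.

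We first count the chains with $P_{\bm n}\ne0$. The map which sends $(\bm u_1,\dots,\bm u_t)\in\prod_hK^{r_{i_h}}$ to the corresponding iterated directional derivative of $P$ is multilinear. It is non-zero, as we see by differentiating with respect to the variables of the chosen monomial. If it remains non-zero after its first $h-1$ arguments are fixed, then the vectors $\bm u_h$ which make it vanish form a proper subspace. Choosing $n_1,\dots,n_t$ in turn and using \ref{s:span}, we obtain
\begin{equation}\label{eq:many}
\#\{\bm n\mid P_{\bm n}\ne0\}\ge\prod_{h=1}^tA_{i_h}(N)^{1-\eta}\ge M^{\Omega-D\eta+o(1)}.
\end{equation}

Let $\bm g$ be obtained from $\bm f$ by replacing the blocks with $i\in I$ by zero. Taylor's formula gives
\begin{equation}\label{eq:taylor}
P(\bm f(z))=\sum_{k=0}^{D}\frac1{k!}\sum_{\lambda_1,\dots,\lambda_k}z^{|\lambda_1|+\dots+|\lambda_k|}\,(\partial_{\lambda_1}\cdots\partial_{\lambda_k}P)(\bm g(z)),
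\end{equation}
and only the tuples of labels of total weight at most $\Omega$ contribute. Each series $(\partial_{\lambda_1}\cdots\partial_{\lambda_k}P)(\bm g(z))$ is supported on the set $\mathcal B$ of sums of at most $D$ elements of $\bigcup_{i\notin I}\cA_i$, the empty sum included. Note that $\#(\mathcal B\cap[0,N])=M^{o(1)}$.

Call a chain $\bm n$ \emph{bad} if there are $b\in\mathcal B$ and a multiset $\Lambda\ne\{(i_1,n_1),\dots,(i_t,n_t)\}$ of at most $D$ labels, of weight at most $\Omega$, such that
\[
\bigl||\Lambda|+b-|\bm n|\bigr|\le y_{4D+1}.
\]
We claim that
\begin{equation}\label{eq:few}
\#\{\bm n\mid\text{$\bm n$ is bad}\}\le M^{\Omega-\delta\omega+o(1)}.
\end{equation}
Let $\bm n$, $b$ and $\Lambda$ be as above. Since its weight is at most $\Omega$, the multiset $\Lambda$ cannot contain all the labels $(i_g,n_g)$. Let $h$ be the least index with $(i_h,n_h)\notin\Lambda$. Remove from $\Lambda$ one copy of each $(i_g,n_g)$ with $g<h$, and call the result $\Lambda'$. Its weight is at most $\Omega_h\coloneqq\omega_{i_h}+\dots+\omega_{i_t}$, and
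\begin{equation}\label{eq:close}
\bigl||\Lambda'|+b-(n_h+\dots+n_t)\bigr|\le y_{4D+1}.
\end{equation}
As $n_g\le y_{4h+1}$ for $g>h$, it follows that
\begin{equation}\label{eq:close2}
\bigl||\Lambda'|+b-n_h\bigr|\le Dy_{4h+1}\le y_{4h}.
\end{equation}
In particular, $b$ and all the positions in $\Lambda'$ are at most $N$. To prove \eqref{eq:few}, we may fix $h$ and the blocks of the labels in $\Lambda'$, since these have $O(1)$ possible values. We distinguish two cases.

Suppose first that all the positions in $\Lambda'$ are less than $y_{4h-1}$. Then $|n_h-b|\le(D+1)y_{4h-1}$, so $b$ determines $n_h$ by \eqref{eq:sep}. This case therefore gives at most $M^{\Omega-\omega+o(1)}$ chains.

Suppose next that $\Lambda'$ contains a label $(j,l)$ with $l\ge y_{4h-1}$. Fix $b$ and the other labels of $\Lambda'$. Then \eqref{eq:close2} takes the form
\[
|l-n_h-c|\le y_{4h}\le y_{4h-1}^{1-\kappa}\le\min(l,n_h)^{1-\kappa}
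\]
with a fixed $c$. Moreover $(j,l)\ne(i_h,n_h)$ and $\sqrt N\le l,n_h\le N$. By \ref{s:diff}, there are at most $A_j(N)^{1-\delta}$ possible values of $l$. Hence at most $M^{\Omega_h-\delta\omega+o(1)}$ pairs $(\Lambda',b)$ occur. Each pair determines $n_h,\dots,n_t$. Indeed, if two solutions of \eqref{eq:close} first differed at the index $g$, then their $g$th entries would differ by at most $(D+1)y_{4g+1}$, contrary to \eqref{eq:sep}. Finally, there are at most $M^{\Omega-\Omega_h+o(1)}$ choices of $n_1,\dots,n_{h-1}$. This proves \eqref{eq:few}.

Since $D\eta<\delta\omega$, we see from \eqref{eq:many} and \eqref{eq:few} that for large $N$ some chain $\bm n$ has $P_{\bm n}\ne0$ and is not bad. The $t!$ orderings of its labels contribute $z^{|\bm n|}P_{\bm n}(\bm f(z))$ to \eqref{eq:taylor}. No other summand has a term $z^m$ with $|m-|\bm n||\le y_{4D+1}$. As $|\bm n|\le Dy_1\le N/2$, we may take $n^*=|\bm n|$ and $P^*=P_{\bm n}$.
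\end{proof}

\begin{lemma}\label{lem:isolated}
Assume conditions \ref{c:limit}--\ref{c:diff} of Theorem~\ref{thm:criterion}. Let $D\ge1$ be an integer and $0<\eps<1$. Then, for all large $N$ and every non-zero $P\in K[\bm X]$ with $\deg P\le D$, the series $P(\bm f(z))$ has an $N^{1-\eps}$-isolated term at some $m_0\le N$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $P$ is a non-zero constant and we take $m_0=0$. Let $s\ge1$. By \ref{c:limit}, we may number the sets so that the limits $\omega_i$ of Lemma~\ref{lem:step} lie in $[0,1]$. Choose $\delta\in(0,1)$ such that \ref{c:diff} holds for all $i,j\in I$, and put $\eta=\delta\omega/(2D)$. Choose $\kappa>0$ so small that $(4D+1)\kappa\le\eps/2$ and that \ref{c:span} applies with this $\eta$ whenever $\beta\ge1-4D\kappa$. Then Lemma~\ref{lem:step} provides $n^*$ and $P^*$.

Put $N'=\frac12N^{1-(4D+1)\kappa}$. The sets $\cA_i$ with $i\notin I$ again satisfy \ref{c:limit}--\ref{c:diff}, and there are fewer than $s$ of them. Hence $P^*(\bm f(z))$ has an $(N')^{1-\eps/2}$-isolated term at some $m_1\le N'$. The series $P(\bm f(z))$ and $z^{n^*}P^*(\bm f(z))$ have the same coefficients within distance $2N'$ of $n^*$, and $(N')^{1-\eps/2}\ge N^{1-\eps}$ for large $N$. Thus $m_0=n^*+m_1$ has the required property.
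\end{proof}

The next lemma uses only the bound \eqref{eq:growth}.

\begin{lemma}\label{lem:product}
For each $D\ge1$ there is a constant $C>0$ with the following property. Let $H,N\ge1$ and
\[
C(\log H+N^{\theta})\le G\le N .
\]
Let $P\in\OK[\bm X]$ satisfy $\deg P\le D$ and $\|P\|\le H$, and suppose that $P(\bm f(z))$ has a $G$-isolated term at some $m_0\le N$. Then $|P(\bm f(\alpha))|_v>|\alpha|_v^{2N}$ for some $v\in\cV$.
\end{lemma}

\begin{proof}
The constants $C_1,C_2,C_3$ below depend only on $K$, $\alpha$, $\bm f$, $\theta$ and $D$. Write $P(\bm f(z))=\sum_mc(m)z^m$. Then $c(m)\in\OK$, and \eqref{eq:growth} gives
\begin{equation}\label{eq:cm}
|c(m)|_v\le H\exp\bigl(C_1(m+1)^{\theta}\bigr)\quad\text{for every place $v$}.
\end{equation}
The sums $\sum_{m<m_0}c(m)\alpha^m$ and $\sum_{m\le m_0}c(m)\alpha^m$ are different, so one of them is non-zero. Taking $e=m_0-\lfloor G\rfloor-1$ or $e=m_0$ accordingly, we obtain an integer $e\in[0,N]$ such that
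\[
V\coloneqq\sum_{m\le e}c(m)\alpha^{m-e}\ne0
\quad\text{and}\quad
c(m)=0\ \text{ for $e<m\le e+G$}.
\]
Put $E=H\exp(C_2N^{\theta})$ with $C_2$ large. If $v\notin\cV$, then $|\alpha|_v\ge1$. Hence $|V|_v\le1$ when $v$ is finite, and $|V|_v\le E$ when $v$ is infinite.

Suppose that the conclusion fails. For $v\in\cV$, we have
\[
V=\alpha^{-e}P(\bm f(\alpha))-\sum_{j>G}c(e+j)\alpha^j\quad\text{in $K_v$}.
\]
By \eqref{eq:cm}, it follows that
\[
|V|_v\le|\alpha|_v^{N}+H\exp\bigl(C_1(N+1)^{\theta}\bigr)\sum_{j>G}\exp(C_1j^{\theta})|\alpha|_v^{j}\le2E|\alpha|_v^{G/2}.
\]
Let $d_v$ denote the local degrees, and put $\rho=\prod_{v\in\cV}|\alpha|_v^{d_v}<1$. The product formula now yields $1\le(2E)^{C_3}\rho^{G/2}$. This is false if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $N=(\log H)^{1+\eps/2}$. Choose $\eps'>0$ such that $1-\eps'>\theta$ and $(1+\eps/2)(1-\eps')>1$, and put $G=N^{1-\eps'}$. For large $H$, Lemma~\ref{lem:isolated} shows that the hypotheses of Lemma~\ref{lem:product} are satisfied, and \eqref{eq:measure} follows.

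Suppose that for every $v\in\cV$ some non-zero $P_v\in\OK[\bm X]$ vanishes at the point $\bm f(\alpha)\in K_v^r$. Then $P=\prod_{v\in\cV}P_v$ violates \eqref{eq:measure}. This proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:hardy}}\label{sec:hardy}

By Wilkie's theorem \cite{Wi}, the real exponential field is o-minimal. We use the following standard consequences (see \cite[Chapters~3, 6 and 7]{vdD}).
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} For every $m$, a definable function of one variable is eventually monotone and of class $C^m$. Derivatives, inverses and compositions of definable functions are definable.
\item\label{D2} Each member of a definable family of subsets of $\mathbb R$ is a union of a bounded number of points and intervals.
\item\label{D3} If the projection of a definable set $Z\subset\mathbb R^2$ to the first coordinate is unbounded above, then there is a definable function $y$ with $(x,y(x))\in Z$ for all large $x$.
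\end{enumerate}
If $g$ is definable, then $g'$ eventually has constant sign and monotone modulus. Hence $g=O(x^a)$ implies $g'=O(x^{a-1})$, and the same holds with $o$ in place of $O$. In particular, the derivative of a negligible definable function is negligible. Together with l'H\^opital's rule, this shows that an admissible function $w$ satisfies
\begin{equation}\label{eq:logder}
\frac{xw'(x)}{w(x)}\to\infty\quad\text{and}\quad\frac{w'(x)}{w(x)}\le x^{O(1)}\quad\text{as $x\to\infty$}.
\end{equation}
It follows that $w'$ is admissible as well.

The main task is to verify condition \ref{c:diff}, that is, to count integer points very close to a curve $w(x)-\widetilde w(y)=c$, uniformly in $c$. We first show that these curves do not resemble graphs of polynomials unless $w$ is related to $\widetilde w$. For admissible $w,\widetilde w$ and large $x,y$, define $\phi(t)=\phi(t;x,y)$ near $t=x$ by
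\[
w(t)-\widetilde w(\phi(t))=w(x)-\widetilde w(y),
\]
and put $\Phi_m(x,y)\coloneqq\partial_t^m\phi(t;x,y)|_{t=x}$. These functions are definable. We have $\Phi_0=y$ and $\Phi_1=w'(x)/\widetilde w'(y)$.

\begin{lemma}\label{lem:flat}
Let $J\ge2$ be an integer and $y(x)$ be a definable function tending to infinity. Put $F_m(x)=\Phi_m(x,y(x))$. Suppose that $F_1(x)\ge x^{-4}$ for large $x$ and that $F_m$ is negligible for $J\le m\le2J$. Then $w(x)/\widetilde w(y(x))-1$ is negligible, and $w$ is related to $\widetilde w$.
\end{lemma}

\begin{proof}
Put $u=1/w'$ and $\mu=u'/u$. By \eqref{eq:logder} applied to $w'$, we have $|x\mu|\to\infty$ and $|\mu|\le x^{O(1)}$. We claim that
\begin{equation}\label{eq:um}
u^{(m)}/u=(1+o(1))\mu^m\quad\text{for every $m\ge0$}.
\end{equation}
Indeed, $1/\mu=o(x)$ gives $\mu'=o(\mu^2)$. If $u^{(m)}/u=g\mu^m$ with $g\to1$, then $g'=o(1/x)=o(|\mu|)$. Hence $u^{(m+1)}/u=(g\mu^m)'+g\mu^{m+1}=(1+o(1))\mu^{m+1}$.

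From the definition of $\phi$, we have
\[
\Phi_{m+1}=\partial_x\Phi_m+\Phi_1\partial_y\Phi_m
\quad\text{and}\quad
\partial_y\phi=\widetilde w'(y)\,u(t)\,\partial_t\phi .
\]
Differentiating the second identity $m$ times with respect to $t$, we obtain
\[
\partial_y\Phi_m=\frac1{\Phi_1}\sum_{a=0}^m\binom ma\Phi_{a+1}\frac{u^{(m-a)}(x)}{u(x)}.
\]
The first identity gives $F_m'-F_{m+1}=(y'-F_1)\,\partial_y\Phi_m(x,y(x))$. Therefore, by \eqref{eq:um},
\begin{equation}\label{eq:system}
F_m'-F_{m+1}=\mu^m\sum_{a=0}^m\left(\binom ma+o(1)\right)\rho_a,
\qquad
\rho_a\coloneqq(y'-F_1)\frac{F_{a+1}}{F_1\mu^a}.
\end{equation}
For $J\le a<2J$, the hypotheses give $\rho_a=o(1)\rho_0$. For $J\le m<2J$, the left-hand side of \eqref{eq:system} is negligible. Hence the $J$ sums
\[
\sum_{a=0}^{J-1}\left(\binom ma+o(1)\right)\rho_a\qquad(J\le m<2J)
\]
are negligible. The matrix of these binomial coefficients is invertible, because a polynomial of degree less than $J$ is determined by $J$ of its values. Thus $\rho_0,\dots,\rho_{J-1}$ are negligible.

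By \eqref{eq:system}, the function $F_m'-F_{m+1}$ is now negligible for $0\le m<J$ as well. Since $F_0=y$, repeated differentiation shows that $y^{(J)}-F_J$ is negligible, and hence so is $y^{(J)}$. Integrating $J$ times from infinity, we find $Q\in\mathbb R[x]$ such that $y-Q$ is negligible.

Finally, the function $c(x)=w(x)-\widetilde w(y(x))$ satisfies $c'=-w'\rho_0/F_1$. For every $A>0$ and large $x$, we thus have $|c'|\le x^{-A}w'\le2(x^{-A}w)'$ by \eqref{eq:logder}. As $x^{-A}w\to\infty$, we get $c=O(x^{-A}w)$, which is the first assertion. By \eqref{eq:logder} for $\widetilde w$, the function $\widetilde w(y)/\widetilde w(Q)-1$ is also negligible. This gives the second assertion.
\end{proof}

For the rest of this section, we keep the hypotheses of Theorem~\ref{thm:hardy}. Let $\cA_i=\{e_i(k)\mid k\ge1\}$, and let $W_i$ be the inverse function of $w_i$. By \eqref{eq:logder}, we have $w_i(k+1)\ge(1+1/k)w_i(k)$ for large $k$. Since $k=w_i(k)^{o(1)}$, the sequence $e_i(k)$ is eventually increasing, condition \ref{c:gap} holds, and
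\begin{equation}\label{eq:AW}
A_i(x)=W_i(x)+O(1)=x^{o(1)}.
\end{equation}
The positive definable function $\log W_i(x)/\log x$ tends to zero, so it is eventually decreasing. Hence, for fixed $\beta\in(0,1]$ and large $x$,
\begin{equation}\label{eq:concave}
W_i(x^{\beta})\ge W_i(x)^{\beta}.
\end{equation}

The use of divided differences in the next proof goes back to Jarn\'{\i}k \cite{Ja} and to Bombieri and Pila \cite{BP}.

\begin{lemma}\label{lem:diff}
The sets $\cA_1,\dots,\cA_s$ satisfy condition \ref{c:diff} of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
Fix $i,j$ as in \ref{c:diff}, and write $M=W_i(x)$. There is an integer $B\ge1$ such that $M^{1/B}\le W_j(x)\le M^B$ for large $x$. Put
\[
J=2B+2\quad\text{and}\quad\delta=J^{-2}.
\]
Fix $\eps\in(0,1)$, and suppose that $R_{ij}(x;\eps)>A_i(x)^{1-\delta}$ for arbitrarily large $x$. Take such an $x$ and a number $c$ attaining the maximum. The implied constants below do not depend on $x$ or $c$.

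Write the pairs counted by $R_{ij}(x;\eps)$ as $(e_i(k),e_j(l))$, and let $\cK$ be the set of integers $k$ which occur. By \ref{c:gap}, each of $k$ and $l$ determines the other, so $\#\cK\gg M^{1-\delta}$. By \eqref{eq:concave},
\[
M^{1/3}\le k\le2M\quad\text{and}\quad M^{1/(3B)}\le l\le2M^B.
\]
For each pair we have $w_i(k)-c=w_j(l)(1+O(x^{-\eps/2}))$. Hence the increasing function $\phi(t)=W_j(w_i(t)-c)$ is defined on the convex hull of $\cK$. By \eqref{eq:logder} and \eqref{eq:AW}, it satisfies
\begin{equation}\label{eq:near}
|\phi(k)-l|\le x^{-\eps/3}.
\end{equation}
In particular, $0<\phi\le3M^B$ on this convex hull.

By \ref{D2}, the convex hull is a union of $O(1)$ intervals on each of which none of $\phi',\dots,\phi^{(2J+1)}$ changes sign. One of them, say $T$, contains $\gg M^{1-\delta}$ points of $\cK$. For $1\le m\le2J$, the function $|\phi^{(m)}|$ is monotone on $T$. Integrating it on one side of $t$, we get
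\begin{equation}\label{eq:landau}
h\,|\phi^{(m)}(t)|\le\max_{[t-h,t+h]}|\phi^{(m-1)}|\quad\text{whenever $[t-h,t+h]\subset T$}.
\end{equation}
Let $T'$ be obtained from $T$ by removing an interval of length $(J+1)\sqrt M$ at each end. It still contains $\gg M^{1-\delta}$ points of $\cK$. Applying \eqref{eq:landau} $J$ times with $h=\sqrt M$, we obtain
\begin{equation}\label{eq:small}
|\phi^{(J)}(t)|\le3M^{B-J/2}=3/M\quad\text{for $t\in T'$}.
\end{equation}

Split $\cK\cap T'$ into groups of $J+1$ consecutive points, ignoring at most $J$ points. At least half of the groups have diameter $O(M^{\delta})$. Let $k_0<\dots<k_J$ be such a group, with corresponding integers $l_0,\dots,l_J$. The divided difference
\[
\Delta=\sum_{a=0}^{J}l_a\prod_{b\ne a}(k_a-k_b)^{-1}
\]
is a rational number with denominator $O(M^{\delta J(J+1)/2})=O(M^{5/8})$. By \eqref{eq:near} and the mean value theorem for divided differences,
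\[
\Delta=\phi^{(J)}(\tau)/J!+O(x^{-\eps/3})\quad\text{for some $\tau\in[k_0,k_J]$}.
\]
Thus $\Delta=O(1/M)$ by \eqref{eq:AW} and \eqref{eq:small}. It follows that $\Delta=0$ and $\phi^{(J)}(\tau)\ll x^{-\eps/3}$.

Let $\tau_1$ and $\tau_2$ be the points $\tau$ of the first and the last of these groups. By monotonicity, $\phi^{(J)}\ll x^{-\eps/3}$ on all of $[\tau_1,\tau_2]$. Then \eqref{eq:landau} with $h=1$ gives
\[
\phi^{(m)}(t)\ll x^{-\eps/3}\quad\text{for $J\le m\le2J$ and $t\in[\tau_1+J,\tau_2-J]$}.
\]
The last interval contains at least three points of $\cK$. Between the first and the last of them, $\phi$ increases by at least $1$. Since $\phi'$ is monotone, one of these two points, say $k$, satisfies $\phi'(k)\ge1/(2M)\ge k^{-4}$.

Now form the functions $\Phi_m$ with $w=w_i$ and $\widetilde w=w_j$. Then $\phi^{(m)}(k)=\Phi_m(k,\phi(k))$. Since $w_i(k)\le x+O(1)$, the point $(k,\phi(k))$ belongs to the definable set
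\[
Z=\bigl\{(t,y)\bigm| y\ge t^{1/(4B)},\ \Phi_1(t,y)\ge t^{-4},\ |\Phi_m(t,y)|\le w_i(t)^{-\eps/4}\ \text{for $J\le m\le2J$}\bigr\}.
\]
If $i=j$, then $l\ne k$, and by \eqref{eq:near} we may add the condition $|y-t|\ge1/2$ to the definition of $Z$. The set $Z$ does not depend on $x$ or $c$, and $k\ge M^{1/3}$ is arbitrarily large. So \ref{D3} provides a function $y(t)$ to which Lemma~\ref{lem:flat} applies.

If $i\ne j$, we conclude that $w_i$ is related to $w_j$, contrary to the hypothesis. If $i=j$, we conclude that $w_i(t)/w_i(y(t))-1$ is negligible although $|y(t)-t|\ge1/2$, contrary to \eqref{eq:logder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
For $n\in\cA_i$, let $\bm a_i(n)$ be the sum of the $\bm b_i(k)$ with $e_i(k)=n$. This sum has a single term when $n$ is large, so \eqref{eq:growth} holds. Condition \ref{c:limit} follows from \eqref{eq:AW} and \ref{D1}. Condition \ref{c:gap} was noted above, and condition \ref{c:diff} is Lemma~\ref{lem:diff}.

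It remains to check \ref{c:span}. Let $0<\eta<1$ and $1-\eta/3\le\beta<\gamma\le1$. Choose $\beta',\gamma'$ with $\beta<\beta'<\gamma'<\gamma$, and put $X=W_i(x^{\beta'})$. If $\log w_i(x)=O(x^B)$, then $(\log x)/W_i(x)^{B+1}$ tends to zero, so it is eventually decreasing. Hence
\[
W_i(x^{\gamma'})\ge(1+c)X,\quad\text{where $1+c=(\gamma'/\beta')^{1/(B+1)}>1$}.
\]
For large $x$, every integer $k\in[X,(1+c)X]$ therefore satisfies $e_i(k)\in[x^{\beta},x^{\gamma}]$. Since $\bm b_i$ is non-degenerate, \eqref{eq:AW} and \eqref{eq:concave} give
\[
S_i(x;\beta,\gamma)\ge X^{1-\eta/3}\ge W_i(x)^{1-2\eta/3}\ge A_i(x)^{1-\eta}.
\]
Thus Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:derivatives}, \ref{cor:continuum} and \ref{cor:divisor}}\label{sec:cor}

It suffices to apply Theorem~\ref{thm:hardy} to each finite subfamily. This is also enough for a general $\alpha$: if some finite subfamily were dependent at $v$ for each $v\in\cV$, then their union would be dependent at every $v\in\cV$. Changing finitely many terms of a series only adds an algebraic number to its value.

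We shall use the following observation. Let $w$ be admissible with $\log w(x)=o(x)$, so that $w'/w\to0$. Let $Q$ be a real polynomial tending to infinity. By \eqref{eq:logder}, the ratio $w(Q(x))/w(x)$ tends to $0$ or $\infty$ unless $Q(x)-x$ is constant, and in that case it tends to $1$. Hence
\begin{equation}\label{eq:dilate}
\text{$uw$ is not related to $u'w$ for distinct $u,u'>0$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:derivatives}]
Put $e(n)=\lfloor w(n)\rfloor$, and let $s,r\ge1$. For $1\le h\le s$, take $w_h=hw$, $e_h(n)=he(n)$ and
\[
\bm b_h(n)=\left(\binom{e(n)}{j}\right)_{0\le j<r}.
\]
The coordinates of $\bm f_h(1/q)$ are the numbers $q^{-hj}f^{(j)}(q^{-h})/j!$. A non-zero linear form in $\bm b_h(n)$ is a non-zero polynomial in $e(n)$ of degree less than $r$, so it vanishes for fewer than $r$ large integers $n$. Hence $\bm b_h$ is non-degenerate. In view of \eqref{eq:dilate}, Theorem~\ref{thm:hardy} applies.
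\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
Each function $w$ occurring as an exponent is admissible, and it satisfies $\log w(Q(x))\asymp\log w(x)$ for every polynomial $Q$ tending to infinity. The functions $\log x\log\log x$ and $(\log x)^y$ with $y>1$ have pairwise different orders of magnitude. Together with \eqref{eq:dilate}, this shows that no two of the exponents are related.

Let $\nu_1,\dots,\nu_r\ge0$ be distinct. We check that $\bm b(n)=(\lfloor n^{\nu_j}\rfloor)_{1\le j\le r}$ is non-degenerate. After scaling, a non-zero complex linear form in $\bm b(n)$ can be written as
\[
\sum_jc_jX^{-\nu_j}\lfloor n^{\nu_j}\rfloor=\sum_jc_j(n/X)^{\nu_j}+o(1),\qquad\max_j|c_j|=1 .
\]
The functions $t^{\nu_j}$ are linearly independent on $[1,1+c]$. By compactness, the maximum of $|\sum_jc_jt^{\nu_j}|$ on this interval is bounded below, and the derivative of the sum is bounded above, uniformly in the $c_j$. So the form is non-zero for $\gg X$ integers $n\in[X,(1+c)X]$, and Theorem~\ref{thm:hardy} applies.
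\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divisor}]
Take $s=1$ and $\bm b(n)=(d(n)^k)_{0\le k<r}$. A non-zero polynomial of degree less than $r$ is non-zero at $2j$ for some $j\in\{1,\dots,r\}$. We have $d(2^{j-1}p)=2j$ for every odd prime $p$. By the prime number theorem, $[X,(1+c)X]$ contains $\gg X/\log X$ integers of the form $2^{j-1}p$. Hence $\bm b$ is non-degenerate, and Theorem~\ref{thm:hardy} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:powers}}\label{sec:powers}

Let $s=1$ and $\cA_1=\{k^{\ell}\mid k\ge1\}$, and put $M=x^{1/\ell}$.

\begin{lemma}\label{lem:powers}
For $\ell\ge6$, we have $R_{11}(x;5/\ell)\ll M^{6/7}$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We count the pairs of distinct integers $k,l\in[\sqrt M,M]$ with
\[
|k^{\ell}-l^{\ell}-c|\le\min(k,l)^{\ell-5}.
\]
By symmetry, we may assume $c\ge0$. Then every such pair has $k>l$ and $c\ge k^{\ell-1}$. Put $\psi(t)=(t^{\ell}+c)^{1/\ell}$. We have
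\begin{equation}\label{eq:psi}
|k-\psi(l)|\le l^{\ell-5}k^{1-\ell},
\end{equation}
so $l$ determines $k$. Moreover $0\le\psi'\le1$ and $\psi''(t)=(\ell-1)c\,t^{\ell-2}\psi(t)^{1-2\ell}$. For $|t-l|\le M^{1/7}$, we have $t\sim l$ and $\psi(t)\sim k$, and hence
\[
l^{\ell-2}k^{-\ell}\ll\psi''(t)\ll M^{-1/2}.
\]
The right-hand side of \eqref{eq:psi} is at most $M^{-1/2}l^{\ell-2}k^{-\ell}$.

Suppose that three of the integers $l$ lie in an interval of length $M^{1/7}$. The second divided difference of the corresponding integers $k$ equals $(\frac12+o(1))\psi''(\tau)$ for some $\tau$ in this interval. It is therefore a positive rational number of size $O(M^{-1/2})$ with denominator at most $M^{3/7}$. This is impossible for large $M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $K=\mathbb Q(q)$, $\alpha=1/q$ and $\bm a_1(k^{\ell})=(1,k,\dots,k^{r-1})$, where $r\ge1$ is arbitrary. Then \eqref{eq:growth} holds with $\theta=1/3$. We apply Lemma~\ref{lem:step} with
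\[
\omega=1,\qquad\kappa=\frac5{\ell},\qquad\delta=\frac18,\qquad\eta=\frac1{9D}.
\]
Since $\ell\ge180D^2$, we have $4D\kappa\le\eta$ and $(4D+1)\kappa\le1/2$. Condition \ref{s:gap} holds because $k^{\ell}-(k-1)^{\ell}\ge k^{\ell-1}$. Condition \ref{s:span} holds because a proper subspace contains fewer than $r$ of the vectors $\bm a_1(n)$, so that
\[
S_1(x;1-(m+1)\kappa,1-m\kappa)\sim M^{1-m\kappa},
\]
and $m\kappa<\eta$ for $m<4D$. Condition \ref{s:diff} follows from Lemma~\ref{lem:powers}.

Let $P\in\OK[\bm X]$ be non-zero with $\deg P\le D$. The polynomial $P^*$ of Lemma~\ref{lem:step} is a non-zero constant. Hence, for all large $N$, the series $P(\bm f(z))$ has a $\sqrt N$-isolated term at some $m_0\le N$. Lemma~\ref{lem:product} with $G=\sqrt N$ now gives $P(\bm f(1/q))\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCP} D.~H. Bailey, J.~M. Borwein, R.~E. Crandall and C.~Pomerance, \emph{On the binary expansions of algebraic numbers}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 487--518.

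\bibitem{Bo} E.~Bombieri, \emph{On $G$-functions}, Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 1--67.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{Some new applications of the subspace theorem}, Compositio Math. \textbf{131} (2002), 319--340.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. \textbf{248}, Cambridge University Press, 1998.

\bibitem{Er} P.~Erd\H{o}s, \emph{On the irrationality of certain series}, Indag. Math. \textbf{19} (1957), 212--219.

\bibitem{ES} P.~Erd\H{o}s and E.~G. Straus, \emph{Problem 154}, Elem. Math. \textbf{9} (1954), 18.

\bibitem{Ja} V.~Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

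\bibitem{K12} H.~Kaneko, \emph{Algebraic independence of real numbers with low density of nonzero digits}, Acta Arith. \textbf{154} (2012), 325--351.

\bibitem{K15} H.~Kaneko, \emph{On the beta-expansions of $1$ and algebraic numbers for a Salem number beta}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1243--1262.

\bibitem{K17} H.~Kaneko, \emph{Algebraic independence of the values of power series with unbounded coefficients}, Ark. Mat. \textbf{55} (2017), 61--87.

\bibitem{K19} H.~Kaneko, \emph{Arithmetical properties of real numbers related to beta-expansions}, Funct. Approx. Comment. Math. \textbf{60} (2019), 195--226.

\bibitem{KOT} H.~Kaneko, S.~Oshima and T.~Tsurumaki, \emph{An extension of algebraic independence of special values for non-lacunary power series}, preprint (2026), arXiv:2609.15590.

\bibitem{KST} H.~Kaneko, Y.~Suzuki and Y.~Tachiya, \emph{Refinements of Erd\H{o}s's irrationality criterion for certain sparse infinite series}, preprint (2026), arXiv:2601.20743.

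\bibitem{Kn} M.~J. Knight, \emph{An ``ocean of zeros'' proof that a certain non-Liouville number is transcendental}, Amer. Math. Monthly \textbf{98} (1991), 947--949.

\bibitem{Wi} A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
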